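\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{definition}{\begin{defi}\rm}{\end{defi}}
\newenvironment{proof}{\noindent{\em Proof.}\ }{\hfill$\square$\medskip}

\title{Bowen-Series like maps for surface groups via normal forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We give a short proof of a theorem of Los: every geometric
presentation of a co-compact surface group yields a Markov map of the circle
which is orbit equivalent to the group, and whose topological entropy is the
volume entropy of the presentation. Outside a finite set, our map is the shift
on lexicographically least geodesics. The Markov property and the orbit
equivalence both follow from one finiteness statement about disjoint rays.

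\section{Introduction}

Let $P$ be a finite presentation of a group $\Gamma$, and let $B(m)$ be the set
of elements of word length at most $m$. The {\em volume entropy} of $P$ is
\[ h_{vol}(\Gamma;P)=\lim_{m\to\infty}\frac1m\log|B(m)| . \]
For surface groups this number can be reached through one-dimensional dynamics.
Bowen and Series [BS] showed how to replace the action of a Fuchsian group on
the circle by a single Markov map, starting from a special fundamental domain.
Los [L] carried their idea over to all {\em geometric} presentations, those
whose Cayley 2-complex is a plane, and related the map to the growth of the
group. His main theorem is the following.

\begin{theorem}\label{main}
Let $P$ be a geometric presentation of the fundamental group $\Gamma$ of a
closed hyperbolic surface, orientable or not. There is a Markov map $\Phi_P$ of
$\partial\Gamma=S^1$ which is orbit equivalent to the action of $\Gamma$ and
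satisfies
\[ h_{top}(\Phi_P)=h_{vol}(\Gamma;P). \]
\end{theorem}

The proof in [L] classifies the minimal geodesic bigons of the Cayley graph,
strings them into rays, and lists the points of a Markov partition, with
separate rules for relations of even, odd and mixed lengths. Alsed\`a, Juher,
Los and Ma\~nosas use this construction in [AJLM1]. In [AJLM2] they extend the
equality of entropies to a whole family of maps, not necessarily Markov.

The proof given here never looks at a relation and has no such cases. We order
the generators and keep, between any two vertices, only the lexicographically
least geodesic. Sorting the resulting rays by their first letter cuts the circle
into arcs, and deleting that letter defines a map $\Psi_P$. The main step,
Proposition \ref{key}, says that two of these rays with the same limit must
meet, unless the limit lies in one of finitely many orbits of fixed points. The
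ends of the arcs are such exceptional limits, and this gives the Markov
property. Rays to the other points do meet, and this gives the orbit
equivalence. The two entropies are then compared by a direct count. The map is
not that of [L], and its partition is less explicit.

The map $\Psi_P$ acts by one generator on each of finitely many half-open arcs.
It is Markov, has the required entropy, and is orbit equivalent to $\Gamma$
outside finitely many orbits. Finitely many exceptions are customary in this
subject, see [BS, Lemma 2.4] and [LV], but the definition in [L] allows none. We
prove Theorem \ref{main} in that strict sense, obtaining $\Phi_P$ by changing
$\Psi_P$ at the finitely many points of its Markov partition. Section 5.3 shows
that the map of [L] also has exceptional orbits, so that it too needs a
correction.

For completeness we also prove the second theorem of [L].

\begin{theorem}\label{min}
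Among the geometric presentations of $\Gamma$, those with the fewest generators
have the least volume entropy.
\end{theorem}

Fujiwara, Kim and Tanaka [FKT, Corollary 6.5] have already proved this without
dynamics for orientable surfaces, by passing to a subset of the generators, as
we do.

Several ingredients are classical. Lemma \ref{types} is Cannon's finiteness of
cone types [Ca], in the lexicographic form of [E]; we include its proof. For
finite-state codings of the boundary of a hyperbolic group see [CP]. The link
between boundary expansions and shortest words goes back to Series [Se]. What
appears to be new is Proposition \ref{key} and its use. No result of [L] enters
the proofs of the two theorems.

\section{Geometric presentations and normal forms.}

Let $P=\langle x_1,\dots,x_n\mid R_1,\dots,R_k\rangle$ be geometric. Write
$X=\{x_1^{\pm1},\dots,x_n^{\pm1}\}$ for the alphabet, $|\cdot|$ for length, and
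$G$ for the Cayley graph, whose vertices are the elements of $\Gamma$. The
quotient $\Sigma=Cay^2(P)/\Gamma$ is a closed surface with fundamental group
$\Gamma$, so it carries a hyperbolic metric. Hence we may regard $\Gamma$ as a
discrete co-compact group of isometries of $\mathbb H^2$, and $G$ as a graph
equivariantly embedded in $\mathbb H^2$. This is all that the proof of Theorem
\ref{main} uses; in particular, torsion would do no harm.

The embedding is a quasi-isometry and identifies $\partial\Gamma$ with
$S^1=\partial\mathbb H^2$. We need three textbook facts, in which $D$ and
$K\geq1$ are constants. See [BH, III.H.1 and III.H.3] for the first two, and
[Be, Section 5.1], applied to squares, for the last assertion of the third.

\begin{itemize}
\item[(H1)] Each geodesic ray of $G$ is within Hausdorff distance $D$ of a
hyperbolic ray with the same origin, and so has a limit in $S^1$. If geodesic
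segments or rays issued from one vertex converge edge by edge to a ray, their
endpoints converge to its limit.
\item[(H2)] Two geodesic segments of $G$ with the same origin, and with
endpoints at distance at most $1$, are within distance $K$ at each time (a
segment waits at its endpoint). Two geodesic rays with the same limit are within
distance $K$ at each time, once suitable initial segments are deleted.
\item[(H3)] An element $u$ of infinite order preserves an axis in $\mathbb H^2$,
with endpoints $u^\pm=\lim_{j\to\infty}u^{\pm j}$. Every other point of $S^1$
has an infinite orbit under $u$. Two distinct axes have no common endpoint.
\end{itemize}

Planarity enters only through the next lemma. For a subgraph $A$ of $G$, let
$\Lambda(A)$ be the set of limits of the geodesic rays of $G$ contained in $A$.

\begin{lemma}\label{planar}
Let $A$ and $B$ be connected subgraphs with no common vertex. If $\xi\neq\eta$
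belong to $\Lambda(A)$, then $\Lambda(B)$ misses one of the two open arcs
bounded by $\xi$ and $\eta$. In particular $|\Lambda(A)\cap\Lambda(B)|\leq3$.
\end{lemma}

\begin{proof}
Rays in $A$ to $\xi$ and $\eta$ have disjoint tails. A shortest path in $A$
between these tails yields a simple bi-infinite path from $\xi$ to $\eta$. By
the Jordan curve theorem it cuts the disc into two regions, one along each arc,
and $B$ lies in one of them. If there were four common points, the first and
third in cyclic order would contradict this.
\end{proof}

Fix a total order on $X$. Order words by length, and words of equal length
lexicographically. The least word representing an element is its {\em normal
form}, and such words are called {\em normal}. Replacing a subword by a smaller
one makes a word smaller, so subwords of normal words are normal. An oriented
path in $G$ is {\em normal} if all its finite subpaths have normal labels.
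Normal paths are geodesic, they are permuted by $\Gamma$, and
\begin{equation}\label{unique}
\text{there is exactly one normal path from any vertex to any other.}
\end{equation}
There is also a normal ray from $1$ to each $\xi\in S^1$: take normal paths to
vertices tending to $\xi$, extract a convergent subsequence, and apply (H1).

The {\em type} of a normal word $w$ is the set
$T(w)=\{u : wu\text{ is normal}\}$. If $u\in T(w)$, then
$T(wu)=\{z : uz\in T(w)\}$ depends only on $T(w)$ and $u$.

\begin{lemma}[Cannon]\label{types}
There are finitely many types.
\end{lemma}

\begin{proof}
For $w$ normal and $t\in B(K)$, let $w_t$ be the normal form of $wt$. Record,
for each such $t$, the integer $|w_t|-|w|\in[-K,K]$ and which of $w_t<w$,
$w_t=w$, $w_t>w$ holds. There are finitely many possible records. Let $w$ and
$w'$ have the same record. We show by induction on $|u|$ that if $wu$ is normal,
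then so is $w'u$.

Suppose instead that $w'u$ has normal form $v<w'u$; then $u$ is not empty. Write
$v=v_1v_2$ with $|v_1|=\min(|v|,|w'|)$. By induction, $w'u$ without its last
letter is geodesic. Comparing it with $v$ by (H2) gives $v_1=w'_t$ for some
$t\in B(K)$. Then $tv_2=u$ in $\Gamma$, so the words $w_tv_2$ and $wu$ represent
the same element. If $|v|<|w'u|$, the records give $|w_tv_2|<|wu|$. If
$|v|=|w'u|$, then $|w'_t|=|w'|$, and either $w'_t<w'$, or $w'_t=w'$ and $v_2<u$;
by the records the same holds with $w$ in place of $w'$. In both cases
$w_tv_2<wu$, so $wu$ is not normal, a contradiction.
\end{proof}

\section{Disjoint rays and a partition of the boundary.}

\begin{definition}
A point of $S^1$ is {\em singular} if it is the limit of two normal rays with no
common vertex. Otherwise it is {\em regular}.
\end{definition}

The set of singular points is $\Gamma$-invariant.

\begin{proposition}\label{key}
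There is a finite set $F$ of singular points such that every normal ray
$(g_m)_{m\geq0}$ with a singular limit $\xi$ satisfies $g_m^{-1}\xi\in F$ for
all large $m$. In particular the singular points form finitely many
$\Gamma$-orbits, and the regular points are dense.
\end{proposition}

\begin{proof}
Call two normal rays $(g_m)$, $(h_m)$ a {\em parallel pair} if they have no
common vertex and $|g_m^{-1}h_m|\leq K$ for all $m$. By (\ref{unique}), two
normal rays with infinitely many common vertices have a common tail. So the
given ray cannot meet each of two disjoint normal rays to $\xi$ infinitely
often. By (H2), after deleting an initial segment, we may assume that it is the
first ray of a parallel pair.

The {\em state} of a parallel pair at time $m$ is $q=(T,T',t)$, where $T$ and
$T'$ are the types of the words read so far by the two rays, and
$t=g_m^{-1}h_m$. There are finitely many states. A {\em $q$-loop} is a pair of
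words $(u,v)$ read by some parallel pair between two times, at least $K$ apart,
at both of which its state is $q$. Loops have three properties.
\begin{itemize}
\item[(a)] $ut=tv$ in $\Gamma$.
\item[(b)] If $(u_1,v_1),\dots,(u_j,v_j)$ are $q$-loops, then $u_1\cdots u_j$
and $v_1\cdots v_j$ are normal. Indeed, appending $u_i$ to a normal word of type
$T$ gives a normal word of type $T$, and likewise for $v_i$ and $T'$.
\item[(c)] The path labelled $u$ from $1$ and the path labelled $v$ from $t$ are
disjoint, since together they are a translate of a piece of a parallel pair.
\end{itemize}
By (b) all powers of $u$ are geodesic, so $u$ has an axis.

\medskip
{\bf Claim.} {\em The axis of $u$ is the same for all $q$-loops $(u,v)$.}
\medskip

Suppose that $(u,v)$ and $(y,z)$ are $q$-loops and that $u$ and $y$ have
different axes. We will find two normal paths with the same ends. For $j\geq1$
consider
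\[
\text{the ray from $1$ labelled } u^jyyy\cdots
\quad\text{and}\quad
\text{the ray from $t$ labelled } v^jzzz\cdots .
\]
They are geodesic by (b). By (a) we have $tv^jz^i=u^jy^it$, so both converge to
$u^j(y^+)$. These points are distinct for distinct $j$, by (H3). Apply Lemma
\ref{planar} to the union of the rays of the first family and the union of those
of the second: some vertex $r$ lies on a ray of each family.

Now do the same backwards, with
\[
\text{the path to $1$ labelled } \cdots yyyu^j
\quad\text{and}\quad
\text{the path to $t$ labelled } \cdots zzzv^j .
\]
Both come from $u^{-j}(y^-)$, so again some vertex $p$ lies on a path of each
family.

Following the first families we go from $p$ through $1$ to $r$. Following the
second we go from $p$ through $t$ to $r$. Both paths are normal by (b), so they
coincide by (\ref{unique}). On this geodesic, $1$ and $t$ are at most $K$ steps
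apart, while $|u|=|v|\geq K$. If $1$ comes first, then $t$ lies on the path
labelled $u$ from $1$. Otherwise $1$ lies on the path labelled $v$ from $t$.
Either contradicts (c), and the Claim is proved.

\medskip
Thus each state has at most one axis. Let $F$ be the finite set of singular
endpoints of these axes. For $m$ large, the state $q$ of our pair at time $m$
recurs infinitely often. So infinitely many of the elements $g_m^{-1}g_l$,
$l>m$, preserve the axis of $q$. As points of $\mathbb H^2$ they lie at a
constant distance from this axis, and they converge to $g_m^{-1}\xi$. Hence
$g_m^{-1}\xi\in F$.
\end{proof}

For $x\in X$, let $I_x$ be the set of limits of the normal rays from $1$ with
first letter $x$. These sets cover $S^1$. They are closed by (H1), since the set
of such rays is compact. Let $C$ be the set of points that lie in at least two
of them.

\begin{lemma}\label{arcs}
The set $C$ is finite and consists of singular points. Each $I_x$ is a closed
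arc, a point, or empty.
\end{lemma}

\begin{proof}
By (\ref{unique}), normal rays from $1$ with different first letters meet only
at $1$. So the points of $C$ are singular. Let $A$ be the union of the normal
rays from $1$ with first letter $x$, each deprived of its first step, and let
$B$ be the union of the other normal rays from $1$. By Lemma \ref{planar}, $I_x$
contains at most three points of $C$. By the same lemma, any two points of $I_x$
bound an open arc which misses every other $I_y$, and hence lies in $I_x$. So
$I_x$ is connected. It is not the whole circle, for then every point outside the
countable set $\Gamma C$ would be the limit of the ray $xxx\cdots$.
\end{proof}

\begin{definition}
Discard the $I_x$ with empty interior and remove the clockwise end of each of
the others. This gives a partition of $S^1$ into half-open arcs, whose endpoints
lie in $C$. On the arc coming from $I_x$ put $\Psi_P(\xi)=x^{-1}\xi$.
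\end{definition}

This map is a shift. Given a normal ray $(g_m)$ from $1$ to $\xi$, with label
$s_1s_2\cdots$, write $\xi_m=g_m^{-1}\xi$. The normal ray from $1$ labelled
$s_{m+1}s_{m+2}\cdots$ converges to $\xi_m$. Therefore
\begin{equation}\label{shift}
\xi_m\in I_{s_{m+1}},\qquad\text{and}\qquad
\Psi_P(\xi_m)=\xi_{m+1}\ \text{ if }\xi_m\notin C .
\end{equation}

\section{The Markov property and orbit equivalence.}

\subsection{The Markov partition.}

A map $\Phi$ of $S^1$ is {\em Markov}, with partition $S$, if $S$ is a nonempty
finite set, $\Phi(S)\subset S$, and $\Phi$ maps each component of
$S^1\setminus S$ homeomorphically onto an open arc with endpoints in $S$.

Consider the finite set of singular points
\[ S_0=F\cup C\cup\{x^{-1}\zeta : x\in X,\ \zeta\in C\}. \]
Choose one normal ray from $1$ to each $\xi\in S_0$, and let $S$ be the set of
all the resulting points $\xi_m$, $m\geq0$. This set contains $S_0$ and consists
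of singular points. It is finite by Proposition \ref{key}.

\begin{definition}
Mark one point of $S$ in each singular $\Gamma$-orbit; this is possible since
$F\subset S$. For $\zeta\in S$, let $\Phi_P(\zeta)$ be the marked point of
$\Gamma\zeta$. Outside $S$, let $\Phi_P=\Psi_P$.
\end{definition}

\begin{proposition}\label{markov}
Both $\Psi_P$ and $\Phi_P$ are Markov, with partition $S$.
\end{proposition}

\begin{proof}
We check that $x^{-1}\zeta\in S$ whenever $\zeta\in S\cap I_x$. If $\zeta\in C$,
this holds by the choice of $S_0$. Otherwise write $\zeta=\xi_m$ along one of
the chosen rays. Then $x=s_{m+1}$ by (\ref{shift}), and
$x^{-1}\zeta=\xi_{m+1}\in S$.

Hence $\Psi_P(S)\subset S$, while $\Phi_P(S)\subset S$ by definition. Since
$C\subset S$, each component $J$ of $S^1\setminus S$ lies, together with its
endpoints, in one $I_x$. Both maps act on $J$ by the homeomorphism $x^{-1}$,
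which sends the endpoints of $J$ into $S$.
\end{proof}

\subsection{Orbit equivalence.}

\begin{theorem}\label{oe}
The map $\Phi_P$ is orbit equivalent to $\Gamma$: for all $\xi,\eta\in S^1$,
\[
\eta\in\Gamma\xi\iff\Phi_P^m(\xi)=\Phi_P^l(\eta)\ \text{ for some }m,l\geq0 .
\]
The same holds for $\Psi_P$ when $\xi$ is regular.
\end{theorem}

\begin{proof}
Both maps keep each point in its $\Gamma$-orbit, which gives one implication.
For the other, let $\eta=\gamma\xi$, and take normal rays $(g_m)$ and $(h_l)$
from $1$ to $\xi$ and $\eta$.

If $\xi$ is regular, its $\Gamma$-orbit misses $S$, so the two maps agree on it.
The normal rays $(\gamma g_m)$ and $(h_l)$ have the regular limit $\eta$, so
$\gamma g_m=h_l$ for some $m$ and $l$. By (\ref{shift}),
\[ \Phi_P^m(\xi)=g_m^{-1}\xi=h_l^{-1}\eta=\Phi_P^l(\eta). \]

If $\xi$ is singular, Proposition \ref{key} gives a first $m$ with $\xi_m\in S$.
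Then $\Phi_P^m(\xi)=\xi_m$ by (\ref{shift}), and $\Phi_P^{m+1}(\xi)$ is the
marked point of $\Gamma\xi$. In the same way an iterate of $\eta$ is this marked
point.
\end{proof}

\section{Entropy.}

\subsection{Equality of the two entropies.}

A sequence $J_0,\dots,J_m$ of components of $S^1\setminus S$ is {\em admissible}
if $J_i\subset\Phi_P(J_{i-1})$ for $1\leq i\leq m$. The number $N_m$ of such
sequences is the sum of the entries of the $m$-th power of the transition
matrix. As usual for Markov maps, and as in [L], the topological entropy is the
logarithm of the spectral radius of that matrix. Thus
\[ h_{top}(\Phi_P)=h_{top}(\Psi_P)=\lim_{m\to\infty}\frac1m\log N_m . \]

\begin{theorem}\label{entropy}
$h_{top}(\Phi_P)=h_{vol}(\Gamma;P)$.
\end{theorem}

\begin{proof}
The {\em itinerary} of a regular point $\xi$ is the sequence of components
$J_i\ni\Phi_P^i(\xi)$. Its initial parts are admissible by the Markov property.
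Conversely, an admissible sequence is followed by all points of an open arc,
obtained by pulling back its last term, and this arc contains a regular point.
By (\ref{shift}), the letter $s_i$ of a normal ray from $1$ to $\xi$ is the
unique letter with $J_{i-1}\subset I_{s_i}$.

The sequence $J_0,\dots,J_m$ can be recovered from $J_m$ and the vertex $g_m$ of
this ray. Indeed, $s_1\cdots s_m$ is the normal form of $g_m$, and $J_{i-1}$ is
the component containing $s_iJ_i$. Hence
\[ N_m\leq|S|\,|B(m)| . \]

Next let $V$ be the set of vertices of the normal rays from $1$ to regular
points. Since $J_0,\dots,J_m$ determines $g_0,\dots,g_m$, we have
$|V\cap B(m)|\leq(m+1)N_m$. As regular points are dense, every vertex lies
within hyperbolic distance $1$ of a hyperbolic ray from the identity to a
regular point. By (H1) there is then a constant $L$ such that every vertex lies
within word distance $L$ of $V$. Hence
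\[ |B(m)|\leq|B(L)|\,(m+L+1)\,N_{m+L} . \]
The two inequalities show that $N_m$ and $|B(m)|$ have the same exponential
growth rate.
\end{proof}

Proposition \ref{markov} and Theorems \ref{oe} and \ref{entropy} together prove
Theorem \ref{main}.

\subsection{Minimal presentations.}

{\em Proof of Theorem \ref{min}.} A geometric presentation with $n$ generators
and $k$ relations amounts to a cell decomposition of $\Sigma$ with one vertex,
$n$ edges and $k$ faces. Put $r=2-\chi(\Sigma)\geq3$, so that $n=r+k-1$.

If $k>1$, some edge has different faces on its two sides. Erasing it merges them
into one face, and gives a geometric presentation of $\Gamma$ on a subset of the
generators. Balls can only shrink, so the volume entropy does not increase.
Repeating this we reach $k=1$, which is the case of fewest generators.

If $k=1$, then $\Sigma$ is a $2r$-gon with its sides glued in pairs and all its
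corners identified. Realize it as the regular hyperbolic $2r$-gon with angles
$\pi/r$. The Cayley graph is then the 1-skeleton of the regular tiling of
$\mathbb H^2$ by these polygons, which depends only on $r$. So all geometric
presentations with $k=1$ have the same volume entropy. \hfill$\square$

\subsection{An example.}

We end by showing that the map of [L] has exceptional orbits, so that
[L, Theorem 4.6] does not hold for that map in the strict sense. Nothing above
depends on this.

Take $P=\langle a,b,c,d\mid aba^{-1}b^{-1}cdc^{-1}d^{-1}\rangle$. The cyclic
order of the letters at a vertex is
\[ a^{-1},\ b,\ c,\ d^{-1},\ c^{-1},\ d,\ a,\ b^{-1}. \]
Let $x[j]$ be the letter $j$ places after $x^{-1}$. In [L, Section 5.4] the arc
of each letter $x$ is cut into seven intervals $I_{x,1},\dots,I_{x,7}$. The
transitions, listed there for $x=a$ and extended by symmetry, include
\[
\begin{array}{lll}
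I_{x,1}\to I_{x[1],2}, & I_{x,2}\to I_{x[1],3}, & I_{x,3}\to I_{x[2],1},\\[2pt]
I_{x,7}\to I_{x[-1],6}, & I_{x,6}\to I_{x[-1],5}, & I_{x,5}\to I_{x[-2],7}.
\end{array}
\]
In the last column, the closure of the target lies in the interior of the image.
Following the first row from $I_{b,1}$, and the second from $I_{d,7}$, gives two
disjoint cycles of length six. They spell
\[ U=b\,a^{-1}b^{-1}d^{-1}a\,b\qquad\text{and}\qquad
   W=d\,c\,d^{-1}d^{-1}c^{-1}b . \]
So $U$ maps the closure of $I_{b,1}$ into its interior, and $W$ does the same
for $I_{d,7}$. The attracting points $U^+$ and $W^+$ follow these two cycles,
and therefore lie on distinct periodic orbits of the map. On the other hand, the
relation gives
\[ aba^{-1}b^{-1}=dcd^{-1}c^{-1}\qquad\text{and}\qquad
   c^{-1}d^{-1}ab=d^{-1}c^{-1}ba . \]
Hence $aU=Wa$, and $W^+=a(U^+)$ lies in the $\Gamma$-orbit of $U^+$.

\bigskip

{\bf References.}

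\medskip

[AJLM1] L.~Alsed\`a, D.~Juher, J.~Los, F.~Ma\~nosas. {\em Volume entropy for
minimal presentations of surface groups in all ranks.} Geom. Dedicata {\bf 180}
(2016); arXiv:1407.1648.

[AJLM2] L.~Alsed\`a, D.~Juher, J.~Los, F.~Ma\~nosas. {\em Entropy stability and
Milnor-Thurston invariants for Bowen-Series-like maps.} Ergodic Theory Dynam.
Systems, published online (2025).

[Be] A.F.~Beardon. {\em The geometry of discrete groups.} Graduate Texts in
Math. 91, Springer (1983).

[BH] M.R.~Bridson, A.~Haefliger. {\em Metric spaces of non-positive curvature.}
Grundlehren Math. Wiss. 319, Springer (1999).

[BS] R.~Bowen, C.~Series. {\em Markov maps associated with Fuchsian groups.}
Publ. Math. IH\'ES {\bf 50} (1979), 153--170.

[Ca] J.W.~Cannon. {\em The combinatorial structure of cocompact discrete
hyperbolic groups.} Geom. Dedicata {\bf 16} (1984), 123--148.

[CP] M.~Coornaert, A.~Papadopoulos. {\em Symbolic dynamics and hyperbolic
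groups.} Lecture Notes in Math. 1539, Springer (1993).

[E] D.B.A.~Epstein, J.W.~Cannon, D.F.~Holt, S.V.F.~Levy, M.S.~Paterson,
W.P.~Thurston. {\em Word processing in groups.} Jones and Bartlett (1992).

[FKT] K.~Fujiwara, S.-h.~Kim, R.~Tanaka. {\em Small growth rates of free
groups.} arXiv:2607.17444 (2026).

[L] J.~Los. {\em Volume entropy for surface groups via Bowen-Series like maps.}
arXiv:0908.3537 (2009). Later published in J. Topology {\bf 7} (2014). All our
references are to the 2009 text.

[LV] J.~Los, N.A.~Viana Bedoya. {\em A group from a map and orbit equivalence.}
arXiv:2211.00637 (2022).

[Se] C.~Series. {\em The infinite word problem and limit sets in Fuchsian
groups.} Ergodic Theory Dynam. Systems {\bf 1} (1981), 337--360.

\end{document}
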